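\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{enumitem}
\setlist{leftmargin=12mm, topsep=1mm, itemsep=1pt}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSL}{PSL}
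\DeclareMathOperator{\PSU}{PSU}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\W}[1]{\textup{\textsf{(W#1(n))}}}

\begin{document}

\title[Principal $2$-blocks with wreathed defect groups]
{A short proof of the classification of principal $2$-blocks with
wreathed defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wreathed $2$-group, principal block, splendid Morita equivalence,
Scott module}
\subjclass[2020]{20C20, 20C05, 20C33, 16D90}

\begin{abstract}
Koshitani, Lassueur and Sambale showed that for each $n\geq 2$ the principal
$2$-blocks with defect group $C_{2^n}\wr C_2$ form six splendid Morita
equivalence classes, that these are also the Morita equivalence classes, and
that the equivalences are induced by Scott modules. We give a simpler proof.
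It does not use the classification of tame blocks, the lifting of source
algebra isomorphisms through central extensions, the Brauer indecomposability
theorem for wreathed vertices, or the decomposition numbers of non-unipotent
characters.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $2$. A
Morita equivalence between blocks of finite group algebras is \emph{splendid}
if it is induced by a direct summand of a permutation bimodule. Puig's
Finiteness Conjecture predicts that the blocks with a given defect group fall
into finitely many classes under such equivalences. For principal blocks with
dihedral defect groups the classes were determined by Koshitani and Lassueur
\cite{KL20}. Building on that work, Koshitani, Lassueur and Sambale
\cite{KLS23} settled the case of the wreathed groups $C_{2^n}\wr C_2$, where
the blocks are wild. The purpose of this article is to prove their theorem
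more simply.

Fix $n\geq2$. Write $\SL_2^n(q)$ and $\SU_2^n(q)$ for the subgroups of
$\GL_2(q)$ and $\GU_2(q)$ defined by $\det(g)^{2^n}=1$, and consider the
following six families, in which $q$ runs over prime powers:
\begin{itemize}[leftmargin=22mm]
\item[\W1] $C_{2^n}\wr C_2$;
\item[\W2] $(C_{2^n}\times C_{2^n})\rtimes\mathfrak S_3$, with faithful action;
\item[\W3] $\SL_2^n(q)$ with $(q-1)_2=2^n$;
\item[\W4] $\SU_2^n(q)$ with $(q+1)_2=2^n$;
\item[\W5] $\PSL_3(q)$ with $(q-1)_2=2^n$;
\item[\W6] $\PSU_3(q)$ with $(q+1)_2=2^n$.
\end{itemize}
We write $B_0(kG)$ for the principal block of $kG$, $\Sc(G,L)$ for the Scott
module with respect to $L\leq G$, and $\Delta P$ for the diagonal of
$P\times P$. The results to be proved are \cite[Theorems 1.2 and 1.3]{KLS23}.

\begin{Theorem}\label{thm:main}
Let $P\cong C_{2^n}\wr C_2$ with $n\geq 2$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $G$ be a finite group with Sylow $2$-subgroup $P$. Exactly one of the
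six families contains a group $G'$ such that $B_0(kG)$ and $B_0(kG')$ are
splendidly Morita equivalent. For every $G'$ in that family, $P$ can be
identified with a Sylow $2$-subgroup of $G'$ so that $\Sc(G\times G',\Delta P)$
induces such an equivalence.
\item Let $G_1$ and $G_2$ lie in the same one of the families \W3--\W6. Then
$P$ can be identified with Sylow $2$-subgroups of $G_1$ and $G_2$ so that the
two fusion systems on $P$ agree. For every such identification,
$\Sc(G_1\times G_2,\Delta P)$ induces a splendid Morita equivalence between
$B_0(kG_1)$ and $B_0(kG_2)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:morita}
Principal blocks of groups from different families are not Morita equivalent.
Hence the six classes in Theorem~\ref{thm:main} are also the Morita
equivalence classes.
\end{Theorem}

The condition on the identification in (b) is implicit in \cite{KLS23}. It is
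necessary, since by Puig's theory a splendid Morita equivalence with vertex
$\Delta P$ forces the fusion systems on $P$ to be equal (see
\cite[\S8.7 and \S9.7]{Lin18}).

We know of no proof of these theorems other than that of \cite{KLS23}, and we
keep its general plan, which goes back to Brou\'e \cite{Bro94} and Linckelmann
\cite{Lin96}: glue local equivalences to a stable equivalence, then compute the
images of the simple modules. The savings are the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For \W3 and \W4, the proof in \cite{KLS23} starts from the dihedral
classification \cite{KL20} and lifts it through a central extension, using a
theorem of Puig on source algebras \cite{Pui01} and an appendix which
identifies the resulting bimodule. Kunugi and Suzuki \cite{KS23a,KS23b} handle
central subgroups by a theory of relative stable equivalences instead. We need
none of this. The key observation is that factoring out a central $2$-subgroup
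which acts freely on a module cannot create projective summands. As a result
one gluing statement, Proposition~\ref{prop:glue}, serves all four infinite
families.
\item The theorem of Koshitani and Tuvay \cite{KT20} on Scott modules with
wreathed vertices is not needed. In the groups that matter, a $2$-subgroup has
abelian centraliser or trivial automiser, and this is enough to determine the
Brauer quotients (Lemma~\ref{lem:local}).
\item In the unitary case, and in telling the families apart, the full
decomposition matrices are replaced by the vanishing of one combination of
three unipotent characters on elements of even order. We use neither Erdmann's
classification of tame blocks nor the numbers of ordinary characters computed
by Brauer and K\"ulshammer.
\end{enumerate}
Apart from general theory, we quote only the group-theoretic classification of
Alperin, Brauer and Gorenstein (Theorem~\ref{thm:ABG}) and some known facts on
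the representations of the individual groups of Lie type
(Theorem~\ref{thm:known}). Both are also used in \cite{KLS23}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:groups}
contains the group theory. The general lemmas on Scott bimodules are proved in
Section~\ref{sec:prelim} and applied to the infinite families in
Sections~\ref{sec:W34}--\ref{sec:W6}. The two theorems are deduced in
Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

Groups are finite, and modules are finitely generated right modules. A
$(kG,kH)$-bimodule is a $k[G\times H]$-module via $m\cdot(g,h)=g^{-1}mh$. We
write $O(G)$ for $O_{2'}(G)$, $\cF_P(G)$ for the fusion system of $G$ on a
Sylow $2$-subgroup $P$, $k$ for the trivial module, and $k[L\backslash G]$ for
the permutation module on the cosets of $L$. The notation $X\mid Y$ means that
$X$ is isomorphic to a direct summand of $Y$. The projective cover of a simple
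module $S$ is $P_S$, and $[X]$ is the class of $X$ in the Grothendieck group,
identified with its Brauer character. The restriction of a character $\psi$ to
the elements of odd order is $\psi^\circ$. A module is \emph{projective-free}
if it has no non-zero projective summand. Since projective $kG$-modules are
injective, this property passes to submodules and quotients.

We use the following standard properties of $2$-permutation modules; see
\cite{Bro85} and \cite[Chapter~4, \S8]{NT89}. Here $X(Q)$ is the Brauer
quotient of $X$ at a $2$-subgroup $Q$.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item $\Sc(G,L)$ is the unique indecomposable summand of $k[L\backslash G]$
with a trivial quotient. It is self-dual, and its vertices are the conjugates
of the Sylow $2$-subgroups of $L$. Any indecomposable $2$-permutation module
with vertex $Q$ and a trivial quotient is $\Sc(G,Q)$. If $P$ is a Sylow
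$2$-subgroup, then $\Sc(G,P)=k$ and $\Sc(G\times G,\Delta P)=B_0(kG)$.
\item Let $X$ be an indecomposable $2$-permutation module. Then $X(Q)\neq0$ if
and only if $Q$ lies in a vertex of $X$. If $Q$ is a vertex, then $X(Q)$ is an
indecomposable projective $k[N_G(Q)/Q]$-module, which determines $X$.
Otherwise no summand of $X(Q)$ has vertex $Q$. If $Q\unlhd Q_1$, then
$X(Q)(Q_1)\cong X(Q_1)$ as $kC_G(Q_1)$-modules.
\item A $2$-permutation module $X$ lifts uniquely to a $2$-permutation lattice
in characteristic zero. If $u$ is a $2$-element and $s\in C_G(u)$ has odd
order, then the character of this lattice at $us$ equals the Brauer character
of $X(\langle u\rangle)$ at $s$.
\end{enumerate}

\section{Finite groups with wreathed Sylow 2-subgroups}\label{sec:groups}

The classification we need is contained in \cite[Chapter II, \S\S1--3]{ABG70},
together with \cite[Theorem~1]{Bra64} and the main theorem of \cite{ABG73}.

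\begin{Theorem}[Alperin--Brauer--Gorenstein]\label{thm:ABG}
Let $G$ have Sylow $2$-subgroup $C_{2^n}\wr C_2$ with $n\geq2$, and let
$O(G)=1$. Then $G$ is a $2$-group, or $G$ has a subgroup of index $2$ which is
a Frobenius group $(C_{2^n}\times C_{2^n})\rtimes C_3$, or $G$ has a normal
subgroup of odd index in one of the families \W3--\W6.
\end{Theorem}

In the second case the Frattini argument shows that
$N_G(C_3)\cong\mathfrak S_3$ complements $C_{2^n}\times C_{2^n}$, so $G$ is of
type \W2. There is only one such group, since the action factors through the
direct factor $M_2(\mathbb Z/2^n)$ of $(\mathbb Z/2^n)\mathfrak S_3$.

\begin{Lemma}\label{lem:P}
The group $P=C_{2^n}\wr C_2$ has a unique subgroup isomorphic to
$C_{2^n}\times C_{2^n}$ and a unique conjugacy class of cyclic subgroups of
order $2^{n+1}$. Moreover $\Aut(P)$ is a $2$-group.
\end{Lemma}

\begin{proof}
As $|P:Z(P)|>4$, the base group $P_0$ is the only abelian maximal subgroup. An
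automorphism of odd order therefore acts trivially on $P/\Phi(P)\cong C_2^2$,
and so is trivial. An element of order $2^{n+1}$ has the form $(x,y)t$, where
$t$ swaps the factors of $P_0$ and $xy$ generates $C_{2^n}$. For odd $m$ its
$m$-th power is conjugate to $((xy)^m,1)t$. This proves the remaining claim.
\end{proof}

\begin{Notation}\label{nota:groups}
Let $\eps=\pm1$, and let $q$ be a prime power with $(q-\eps)_2=2^n$. As usual,
a superscript $\eps$ denotes the linear group if $\eps=1$, and the unitary
group of the standard hermitian form if $\eps=-1$. Put
\[
\mathsf G_2(q):=\GL_2^\eps(q),\qquad \mathsf G_3(q):=\SL_3^\eps(q),
\]
and embed $\mathsf G_2(q)$ in $\mathsf G_3(q)$ by
$g\mapsto\diag(g,\det g^{-1})$. The monomial $2\times2$ matrices whose
non-zero entries are $2^n$-th roots of unity form a Sylow $2$-subgroup
$P\cong C_{2^n}\wr C_2$ of both groups, and $Z(P)$ consists of the scalar ones.

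The quotients of the groups $\mathsf G_d(q)$ by the odd parts of their centres
are exactly the members of \W3--\W6. For $d=2$ this holds because
$\mathsf G_2(q)$ is the direct product of $\SL_2^n(q)$, respectively
$\SU_2^n(q)$, with its group of scalars of odd order.
\end{Notation}

\begin{Lemma}\label{lem:groups}
Let $G=\mathsf G_d(q)$ with $d\in\{2,3\}$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Up to isomorphism, $\cF_P(G)$ depends only on $d$ and $n$.
\item If $Q\leq P$ is $G$-conjugate to a subgroup of $Z(P)$, then
$N_G(Q)=C_G(Q)$. Otherwise $C_G(Q)$ is abelian.
\item If $1\neq u\in Z(P)$, then $C_G(u)=\mathsf G_2(q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Any $Q\leq P$ acts semisimply on the natural module $\ol{\mathbb F}_q^{\,d}$.
Its centraliser in $\GL_d(\ol{\mathbb F}_q)$ is thus a product of general
linear groups, and is connected.

(a) A homomorphism $Q\to P$ is induced by conjugation in
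$\GL_d(\ol{\mathbb F}_q)$ if and only if it preserves the Brauer character of
the natural module. By the Lang--Steinberg theorem the conjugating element can
then be taken in $\GL_d^\eps(q)$. For $d=3$ it can be taken in $G$, because the
matrices $\diag(1,1,\lambda)$ centralise $P$. The Brauer character in question
is the character of the corresponding group of complex monomial matrices, so
it does not depend on $q$.

(b) Distinct elements of $Z(P)$ have distinct repeated eigenvalues and so are
not conjugate. This gives the first claim. If the natural module is
multiplicity-free for $Q$, then $C_G(Q)$ is abelian. If not, it has the form
$\lambda\oplus\lambda$ or $\lambda\oplus\lambda\oplus\lambda^{-2}$ with
$\lambda$ linear and faithful. Then $Q$ is generated by an element $u$ with a
repeated eigenvalue. Either the $2\times2$ block $g$ of $u$ is scalar, or this
eigenvalue is $\det g^{-1}$. In both cases it is a $2^n$-th root of unity, so
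$u$ is conjugate into $Z(P)$ by the proof of (a).

(c) This is clear for $d=2$. For $d=3$ we have
$u=\diag(\lambda,\lambda,\lambda^{-2})$ with $\lambda^3\neq1$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We quote three general theorems.

\begin{Theorem}[{Alperin \cite{Alp76}, Dade \cite{Dad77}}]\label{thm:AD}
Let $K\unlhd G$ have odd index, and suppose that $G=KC_G(P)$ for a Sylow
$2$-subgroup $P$. Then multiplication by the principal block idempotent of
$kG$ is an algebra isomorphism $B_0(kK)\to B_0(kG)$.
\end{Theorem}

If $P$ is wreathed, the condition $G=KC_G(P)$ is automatic, by the Frattini
argument and Lemma~\ref{lem:P}.

\begin{Theorem}[{Uniqueness of models; \cite{BCGLO05},
\cite[Theorem I.4.9]{AKO11}}]\label{thm:model}
Let $L_1$ and $L_2$ have a common Sylow $2$-subgroup $P$ with
$\cF_P(L_1)=\cF_P(L_2)$, and suppose that $C_{L_i}(O_2(L_i))\leq O_2(L_i)$ for
$i=1,2$. Then some isomorphism $L_1\to L_2$ is the identity on $P$.
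\end{Theorem}

\begin{Theorem}[{Linckelmann \cite[Theorem 2.1]{Lin96}}]\label{thm:Lin}
Let $A$ and $A'$ be non-simple blocks, and let $N$ be a projective-free
$(A,A')$-bimodule inducing a stable equivalence of Morita type. Then
$S\otimes_AN$ is indecomposable for every simple $A$-module $S$. If all these
modules are simple, then $N$ induces a Morita equivalence.
\end{Theorem}

\begin{Hypothesis}\label{hyp:GH}
The groups $G$ and $H$ have a common Sylow $2$-subgroup $P$, and
$\cF:=\cF_P(G)=\cF_P(H)$. We put $\Gamma:=G\times H$, $A:=B_0(kG)$,
$A':=B_0(kH)$ and $M:=\Sc(\Gamma,\Delta P)$. Thus $M$ is an $(A,A')$-bimodule,
$M\mid kG\otimes_{kP}kH$, and $M^*\cong\Sc(H\times G,\Delta P)$.
\end{Hypothesis}

This hypothesis is in force for the rest of the section. The induction in
Step~2 of the next proof is that of Kessar--Kunugi--Mitsuhashi \cite{KKM11} and
Ishioka--Kunugi \cite[Theorem~1.3]{IK17}, included for completeness. Models
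were applied to Scott modules, in a different setting, in \cite{KT17}.

\begin{Lemma}\label{lem:local}
Suppose that for every $Q\leq P$ either $\Aut_\cF(Q)=1$, or $C_G(Q)$ and
$C_H(Q)$ are both abelian. Let $Q\leq P$ be fully $\cF$-normalised. Then
\[
M(\Delta Q)\cong\Sc(N_\Gamma(\Delta Q),\Delta N_P(Q)).
\]
If the two centralisers are abelian, $M(\Delta Q)$ induces a Morita equivalence
between their principal blocks.
\end{Lemma}

\begin{proof}
Put $N:=N_\Gamma(\Delta Q)$ and $D:=\Delta N_P(Q)$. The group $N$ consists of
the pairs in $N_G(Q)\times N_H(Q)$ whose components induce the same
automorphism of $Q$.

\smallskip\noindent\textbf{Step 1.} \emph{$\Sc(N,D)$ is indecomposable for
$C_\Gamma(\Delta Q)$, and in the abelian case it induces a Morita equivalence.}
If $\Aut_\cF(Q)=1$, then $N=C_\Gamma(\Delta Q)$ and there is nothing to prove.
Suppose that the centralisers are abelian. Each is the direct product of
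$C:=C_P(Q)$ and a group of odd order. The groups $N_G(Q)/O(C_G(Q))$ and
$N_H(Q)/O(C_H(Q))$ have the same fusion system $N_\cF(Q)$ on their Sylow
$2$-subgroup $N_P(Q)$. In each of them the normal $2$-subgroup $Q$ has
centraliser $C$, a normal $2$-subgroup. By Theorem~\ref{thm:model} we may
identify both with one group $L$, compatibly with $N_P(Q)$.

If $(g,h)\in N$ has image $(x,y)\in L\times L$, then $x^{-1}y\in C_L(Q)=C$.
Hence $N$ acts on the set $C$ by $c\mapsto x^{-1}cy$. The subgroup $C\times1$
acts regularly, so the permutation module $kC$ is already indecomposable for
$C\times 1$. The stabiliser of $1$ is the preimage of $\Delta L$, which has
Sylow $2$-subgroup $D$. Thus $kC\cong\Sc(N,D)$. The principal blocks of both
centralisers are $kC$, and this module is the regular bimodule.

\smallskip\noindent\textbf{Step 2.} \emph{$M(\Delta Q)\cong\Sc(N,D)$.}
We use induction on $|P:Q|$. Each $\Delta Q_1\leq\Delta P$ is
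$\Gamma$-conjugate to one with $Q_1$ fully normalised. By Step~1 we may
therefore assume that $M(\Delta Q_1)$ is indecomposable for
$C_\Gamma(\Delta Q_1)$ whenever $|Q_1|>|Q|$.

Let $D_1$ be a vertex of an indecomposable summand of the $kN$-module
$M(\Delta Q)$. Then $\Delta Q\unlhd D_1$, and by (P2) we have
$D_1^\gamma\leq\Delta P$ for some $\gamma\in\Gamma$. Write
$(\Delta Q)^\gamma=\Delta Q_0$, so that $D_1^\gamma\leq\Delta N_P(Q_0)$. As $Q$
is fully normalised, some morphism $N_P(Q_0)\to N_P(Q)$ in $\cF$ maps $Q_0$
onto $Q$. If it is induced by $g\in G$ and by $h\in H$, then
$\gamma\cdot(g,h)$ lies in $N$ and conjugates $D_1$ into $D$. So every
indecomposable summand of $M(\Delta Q)$ has a vertex in $D$.

The augmentation $M\to k$ splits over $\Delta P$, so the induced map
$M(\Delta Q)\to k$ splits over $D$. Decompose $M(\Delta Q)$ into indecomposable
summands. The restriction of this map to one of them, say $M_0$, splits
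over~$D$. Hence $M_0(D_1)\neq0$ for all $D_1\leq D$, and $M_0\cong\Sc(N,D)$ by
(P1). Suppose that there is a second summand $M_1$, with vertex $D_1\leq D$. By
(P2), $D_1\neq\Delta Q$. But then $M_0(D_1)\oplus M_1(D_1)\mid M(D_1)$ as
$kC_\Gamma(D_1)$-modules, contrary to the inductive assumption.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.3]{KL20}; see also
\cite[\S4]{KS23a}.

\begin{Lemma}\label{lem:comp}
We have $k\mid k\otimes_{kG}M$. Let $K$ be a third group with Sylow
$2$-subgroup $P$ and fusion system $\cF$, and put
$E:=M\otimes_{kH}\Sc(H\times K,\Delta P)$. Then $E$ is a relatively
$\Delta P$-projective $2$-permutation module, and
$\Sc(G\times K,\Delta P)\mid E$.
\end{Lemma}

\begin{proof}
The module $k\otimes_{kG}M$ is a summand of $k[P\backslash H]$ with a trivial
quotient, so it has the summand $\Sc(H,P)=k$.

Next, $E$ is a summand of the permutation module
$kG\otimes_{kP}kH\otimes_{kP}kK$. Its point stabilisers are conjugate to the
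groups $\{(x,x^h)\mid x,x^h\in P\}$ with $h\in H$. These are conjugate into
$\Delta P$, because $\cF_P(H)=\cF_P(K)$.

By the first claim, applied twice, $k\mid k\otimes_{kG}E_0$ for some
indecomposable $E_0\mid E$. Then $E_0$ has a trivial quotient, so
$E_0\cong\Sc(G\times K,\Delta Q)$ for some $Q\leq P$. Now
$k\mid k\otimes_{kG}E_0\mid k[Q\backslash K]$ forces $Q=P$.
\end{proof}

We come to the gluing statement. For $Z=1$ it combines the methods of
\cite{Bro94} and \cite{Lin96}. For $Z\neq1$ the closest earlier results are
\cite[Theorems 1.1 and 1.2]{KS23a}, and the use of Nakayama's lemma at the end
of the proof follows Rouquier \cite{Rou98}. Step~2 is what allows us to stay
within ordinary stable categories.

\begin{Proposition}\label{prop:glue}
Let $Z<P$ be central in both $G$ and $H$, and let bars denote quotients by $Z$,
or by $\rad(kZ)$ for algebras and bimodules. Suppose that every element of
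$P\setminus Z$ is $\cF$-conjugate to an element $u$ such that
$M(\Delta\langle u\rangle)$ induces a Morita equivalence between
$B_0(kC_G(u))$ and $B_0(kC_H(u))$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The bimodule $\ol M$ is projective-free and induces a stable equivalence
of Morita type between $\ol A=B_0(k\ol G)$ and $\ol{A'}=B_0(k\ol H)$.
\item If $-\otimes_{\ol A}\ol M$ sends simple modules to simple modules, then
$M$ induces a splendid Morita equivalence between $A$ and $A'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The algebras $\ol A$ and $\ol{A'}$ are blocks because $Z$ is a central
$2$-subgroup \cite[Chapter~5, Theorem 8.11]{NT89}, and they are not simple
because $Z\neq P$. The left and right actions of $Z$ on $M$ agree, and $M$ is
free over $kZ$. Also $\ol M\mid k\ol G\otimes_{k\ol P}k\ol H$, so $\ol M$ is
projective on each side.

\smallskip\noindent\textbf{Step 1.} \emph{The stable equivalence.}
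By Lemma~\ref{lem:comp}, $E:=M\otimes_{kH}M^*\cong A\oplus X$ for a relatively
$\Delta P$-projective $2$-permutation module $X$. Let $u$ be as in the
statement, and let $\mu$ be the character of the lift of $M$. By (P2) and
(P3), $\mu(u,h)=0$ unless the $2$-part of $(u,h)$ is conjugate into
$\Delta P$. Since the fusion systems agree, this forces the $2$-part of $h$ to
be $H$-conjugate to $u$. Hence, with $s$ running over the elements of odd order
in $C_H(u)$,
\[
\dim E(\Delta\langle u\rangle)
=\frac1{|H|}\sum_{h\in H}|\mu(u,h)|^2
=\frac1{|C_H(u)|}\sum_{s}|\mu(u,us)|^2 .
\]
By (P3), $s\mapsto\mu(u,us)$ is the Brauer character of the projective
$kC_H(u)$-module $M(\Delta\langle u\rangle)$. The right-hand side is therefore
\[
\dim\End_{kC_H(u)}\bigl(M(\Delta\langle u\rangle)\bigr)
=\dim B_0(kC_G(u))=\dim A(\Delta\langle u\rangle),
\]
by the hypothesis and Brauer's third main theorem. So
$X(\Delta\langle u\rangle)=0$, and by conjugation this holds for all
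$u\in P\setminus Z$. Thus $X$ is relatively $\Delta Z$-projective, and $\ol X$
is a projective $k[\ol G\times\ol G]$-module. As $M$ is $kZ$-free,
$\ol{M^*}\cong\ol M^{\,*}$. We obtain
\begin{equation}\label{eq:stable}
\ol M\otimes_{k\ol H}\ol M^{\,*}\cong\ol A\oplus\ol X .
\end{equation}
The same argument applies with $G$ and $H$ interchanged.

\smallskip\noindent\textbf{Step 2.} \emph{$\ol M$ is projective-free.}
Regard $M$ as a module for $\Lambda:=k[\Gamma/\Delta Z]$. The algebra
$k[\ol G\times\ol H]$ is the quotient of $\Lambda$ by the nilpotent ideal
$\Lambda\rad(kZ)$. So a non-zero projective summand of $\ol M$ would have the
form $\ol I$ for a projective $\Lambda$-module $I$, and its inclusion would
lift to a homomorphism $I\to M$. This is a map of free $kZ$-modules which is
injective modulo $\rad(kZ)$, hence it is injective. Since $I$ is an injective
$\Lambda$-module and $M$ is indecomposable, $M\cong I$. This is impossible, as
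$M$ has vertex $\Delta P\neq\Delta Z$. Part (a) is proved.

\smallskip\noindent\textbf{Step 3.} \emph{Proof of} (b).
By Theorem~\ref{thm:Lin}, $\ol M$ induces a Morita equivalence. So $\ol X=0$ in
\eqref{eq:stable}, and $X=0$ by Nakayama's lemma. Thus
$M\otimes_{A'}M^*\cong A$, and likewise $M^*\otimes_AM\cong A'$.
\end{proof}

In the situation of Proposition~\ref{prop:glue}, put
$F:=-\otimes_{\ol A}\ol M$. It induces a triangle equivalence of stable module
categories. For projective-free modules $X$ over $\ol A$ and $X'$ over
$\ol{A'}$, we write
\[
X\lra X'\qquad\text{if}\qquad F(X)\cong X'\oplus(\text{projective}).
\]
If $X$ is simple, then $F(X)$ is indecomposable by Theorem~\ref{thm:Lin}, so
$X\lra X'$ means that $F(X)\cong X'$. Part (a) of the following lemma is as in
\cite[Lemma~3.4]{KL20}. Part (b) takes the place of the stripping-off method of
\cite[Lemma A.1]{KMN11}.

\begin{Lemma}\label{lem:match}
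Assume the hypotheses of Proposition~\ref{prop:glue}.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $k\lra k$. If $X$ is an indecomposable $2$-permutation
$\ol A$-module with vertex $Q$, where $1\neq Q\leq\ol P$, then $X\lra X'$ for
an indecomposable $2$-permutation module $X'$ with vertex $Q$. Moreover $X'$ is
a Scott module if and only if $X$ is.
\item Let $0\to X_1\to X_2\to X_3\to0$ and $0\to X_1'\to X_2'\to X_3'\to0$ be
exact, with $X_2\lra X_2'$. If $X_1\lra X_1'$ and $\dim\Hom(X_1',X_2')=1$, then
$X_3\lra X_3'$. If $X_3\lra X_3'$ and $\dim\Hom(X_2',X_3')=1$, then
$X_1\lra X_1'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A non-zero monomorphism into a projective-free module is non-zero in the stable
category, since otherwise it would extend to an embedding of an injective hull.
The dual statement holds for epimorphisms.

(a) The module $F(k)$ is indecomposable, so $F(k)\cong k$ by
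Lemma~\ref{lem:comp}. Let $X'$ be the unique non-projective indecomposable
summand of $F(X)$. By the Mackey formula,
$X'\mid k[(Q^g\cap\ol P)\backslash\ol H]$ for some $g\in\ol G$. As $\ol G$ and
$\ol H$ have the same fusion system on $\ol P$, the $2$-permutation module $X'$
has a vertex contained in $Q$. The same argument for the inverse equivalence
shows that this vertex is $Q$. By the first paragraph, $X$ has a trivial
quotient if and only if there is a non-zero stable map $X\to k$, and $F$
preserves this condition.

(b) In the first case, $F$ takes $X_1\to X_2$ to a non-zero stable map
$X_1'\to X_2'$. This must be a non-zero scalar multiple of the given map, so
the cones $F(X_3)$ and $X_3'$ are stably isomorphic. The second case is dual.
\end{proof}

\section{Groups of type \textsf{(W3(n))} and \textsf{(W4(n))}}\label{sec:W34}

We begin with the set-up shared by all four infinite families.

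\begin{Hypothesis}\label{hyp:Lie}
In Sections~\ref{sec:W34}--\ref{sec:W6} we take $G=\mathsf G_d(q)$ and
$H=\mathsf G_d(q')$, with the same $d$, $\eps$ and $n$. We identify their Sylow
$2$-subgroups in any way for which Hypothesis~\ref{hyp:GH} holds. This is
possible by Lemma~\ref{lem:groups}(a). Put $Z:=Z(P)$ if $d=2$, and $Z:=1$ if
$d=3$. A prime marks the object for $H$ corresponding to a given one for $G$.
\end{Hypothesis}

A Borel subgroup of $G$ has the form $\mathbb B=O(\mathbb B)\rtimes R$, where
$R\cong C_{2^n}\times C_{2^n}$ if $\eps=1$ and $R\cong C_{2^{n+1}}$ if
$\eps=-1$. By Lemma~\ref{lem:P} we may choose $\mathbb B$ and $\mathbb B'$ with
the same $R$, and with $Z<R<P$. Let
\[
V:=\Sc(G,\mathbb B)=\Sc(\ol G,\ol R).
\]
The spaces $\Hom(k,V)$ and $\Hom(V,k)$ are one-dimensional, and the composite
$k\to V\to k$ is zero since $V\not\cong k$. Let $Y$ be the kernel of the
induced map $V/k\to k$. Whenever the hypotheses of Proposition~\ref{prop:glue}
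hold, Lemma~\ref{lem:match} gives in turn
\begin{equation}\label{eq:heart}
k\lra k,\qquad V\lra V',\qquad V/k\lra V'/k,\qquad Y\lra Y'.
\end{equation}

The representation theory that we need for these groups is as follows.

\begin{Theorem}[{\cite{SF73}, \cite{Jam90},
\cite[Theorem 4.1 and Appendix]{His04}}]\label{thm:known}
Let $q\equiv\eps\pmod 4$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $B_0(k\PGL_2(q))$ has two simple modules $k$ and $S$. The permutation
module on the projective line has class $2[k]+[S]$.
\item $G=\SL_3^\eps(q)$ has unipotent characters $1$, $\chi$ and $\St$, of
degrees $1$, $q^2+\eps q$ and $q^3$, and $\rho:=1-\chi+\eps\,\St$ vanishes on
elements of even order. The block $B_0(kG)$ has three simple modules $k$, $S$
and $T$, where $[S]=\chi^\circ$.
\item If $\eps=1$ in {\rm(b)}, then $\St^\circ=[k]+[T]$. The permutation
characters on the points and on the flags of the projective plane are $1+\chi$
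and $1+2\chi+\St$.
\item If $\eps=-1$ in {\rm(b)}, then the permutation character on
$\mathbb B\backslash G$ is $1+\St$, and $k[\mathbb B\backslash G]$ is uniserial
with factors $k,S,T,S,k$.
\end{enumerate}
\end{Theorem}

The vanishing of $\rho$ can be read from the character table; $\rho$ is a
Deligne--Lusztig character for a torus of odd order $q^2+\eps q+1$. James and
Hiss work with $\GL_3(q)$ and $\PGU_3(q)$. Their results carry over because the
centres act trivially on the modules concerned, and restriction from
$\PGL_3^\eps(q)$ to $\PSL_3^\eps(q)$ is an equivalence of principal blocks by
Theorem~\ref{thm:AD}.

We record one consequence. Since $\rho$ vanishes on elements of even order, it
is a linear combination of the characters of the projective indecomposable
modules $P_L$. The coefficient of $P_L$ is $\langle\rho,\psi\rangle$, for any
virtual character $\psi$ with $\psi^\circ=[L]$. It is zero outside the
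principal block. For $L=k,S,T$ we may take $\psi=1$, $\chi$ and
$\St-1-(1-\eps)\chi$, which give $1$, $-1$ and $0$. Hence, for
$G=\SL_3^\eps(q)$,
\begin{equation}\label{eq:rho}
[P_k]-[P_S]=\rho^\circ .
\end{equation}

\begin{Proposition}\label{prop:W34}
If $d=2$, then $M$ induces a splendid Morita equivalence between $A$ and $A'$.
\end{Proposition}

\begin{proof}
Lemma~\ref{lem:local} applies by Lemma~\ref{lem:groups}(b). Elements of
$P\setminus Z$ have abelian centralisers, so the hypotheses of
Proposition~\ref{prop:glue} hold. For either sign, $\ol G$ is the direct
product of $\PGL_2(q)\cong\PGU_2(q)$ with a group of odd order, and
$\mathbb B\backslash G$ is the projective line. The action is $2$-transitive of
even degree, so the endomorphism ring of $k[\mathbb B\backslash G]$ is
$k[x]/(x^2)$. Hence $V=k[\mathbb B\backslash G]$. By
Theorem~\ref{thm:known}(a) the simple $\ol A$-modules are $k$ and $Y$, and
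likewise for $H$. Now apply \eqref{eq:heart} and
Proposition~\ref{prop:glue}(b).
\end{proof}

\section{Groups of type \textsf{(W5(n))}}\label{sec:W5}

The following lemma holds for both signs.

\begin{Lemma}\label{lem:d3}
If $d=3$, then the hypotheses of Proposition~\ref{prop:glue} hold with $Z=1$.
\end{Lemma}

\begin{proof}
Again Lemma~\ref{lem:local} applies, and by Lemma~\ref{lem:groups}(b) it deals
with the elements which are not conjugate into $Z(P)$. For $1\neq u\in Z(P)$
it gives, with Lemma~\ref{lem:groups}(c),
\[
M(\Delta\langle u\rangle)\cong
\Sc(\mathsf G_2(q)\times\mathsf G_2(q'),\Delta P).
\]
Both centralisers have the fusion system $C_\cF(\langle u\rangle)$ on $P$, so
Proposition~\ref{prop:W34} applies.
\end{proof}

\begin{Proposition}\label{prop:W5}
If $d=3$ and $\eps=1$, then $M$ induces a splendid Morita equivalence between
$A$ and $A'$.
\end{Proposition}

\begin{proof}
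We use the same $2$-permutation modules as \cite[\S6]{KLS23}. The projective
plane has an odd number of points, so the permutation module on them is
$k\oplus S$. As $\mathbb B$ has three orbits on points,
$\Hom(S,k[\mathbb B\backslash G])$ and $\Hom(k[\mathbb B\backslash G],S)$ have
dimension $2$. Since $k[\mathbb B\backslash G]$ has class $2[k]+2[S]+[T]$, it
follows that $S\oplus S$ splits off. So $V$ is a summand of a module of class
$2[k]+[T]$. Now $V$ has two trivial composition factors, and it also has a
non-trivial one because it is indecomposable and $G$ is perfect. Therefore
$Y\cong T$, and $T\lra T'$ by \eqref{eq:heart}.

The summand $S$ of $k[\mathbb B\backslash G]$ is relatively $R$-projective, and
$S(R)\neq0$ because $R$ fixes three points. So $S$ has vertex $R$. The group
$C_G(R)$ is the diagonal torus, which is $R\times O(C_G(R))$, and
$N_G(R)/C_G(R)\cong\mathfrak S_3$. If $X$ is an indecomposable $2$-permutation
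$A$-module with vertex $R$, then $O(C_G(R))$ acts trivially on $X(R)$ by
Brauer's third main theorem. Hence $X(R)$ is one of the two projective
indecomposable $k\mathfrak S_3$-modules. By (P2), the only such $X$ are $V$ and
$S$. The same holds for $H$, so $S\lra S'$ by Lemma~\ref{lem:match}(a). Now
apply Proposition~\ref{prop:glue}(b).
\end{proof}

\section{Groups of type \textsf{(W6(n))}}\label{sec:W6}

Here $d=3$ and $\eps=-1$, so $V=k[\mathbb B\backslash G]$ is uniserial with
factors $k,S,T,S,k$. The idea of embedding $V/k$ in $\Omega^2k$ is taken from
\cite[\S7]{KLS23}, where it is traced to Okuyama and Waki \cite{OW02}. We
obtain the embedding from \eqref{eq:rho} and Tate duality, in the form
\begin{equation}\label{eq:Tate}
\underline{\Hom}(X,\Omega^2k)\cong H^1(G,X)^*,
\end{equation}
where the left-hand side denotes maps in the stable category.

\begin{Lemma}\label{lem:Omega}
There is an exact sequence $0\to V/k\to\Omega^2k\to S\to0$, and
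$\Hom(V/k,\Omega^2k)$ is one-dimensional.
\end{Lemma}

\begin{proof}
Let $L\in\{S,T\}$. Then $L^{\mathbb B}\cong\Hom(V,L)=0$. As
$\mathbb B/O(\mathbb B)$ is a $2$-group, $L^{O(\mathbb B)}=0$, and therefore
$\Ext^1(V,L)\cong H^1(\mathbb B,L)=0$. The sequence
$0\to\rad V\to V\to k\to0$ now gives $H^1(G,L)\cong\Hom(\rad V,L)$. Since also
$G$ is perfect, we have
\begin{equation}\label{eq:H1}
H^1(G,S)\cong k,\qquad H^1(G,T)=0=H^1(G,k).
\end{equation}
So $\Omega k$ has projective cover $P_S$. Hence $\Omega^2k$ has socle $S$, and
by \eqref{eq:rho}
\[
[\Omega^2k]=[P_S]-[P_k]+[k]=\chi^\circ+\St^\circ=[S]+[V/k].
\]

We have $H^1(G,V)\cong H^1(\mathbb B,k)\neq0$, so by \eqref{eq:Tate} some map
$f\colon V\to\Omega^2k$ is stably non-zero. Its image is a quotient of $V$ with
socle $S$, hence is $V/k$ or $W:=V/\rad^2V$. By \eqref{eq:H1}, the non-split
sequence $0\to S\to W\to k\to0$ gives $H^1(G,W)=0$. By \eqref{eq:Tate} again,
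$f$ cannot factor through $W$. Thus $f$ has image $V/k$ and cokernel $S$.
Finally, $V/k$ is a quotient of $P_k$ and $k$ occurs once in $\Omega^2k$, which
gives the last claim.
\end{proof}

\begin{Proposition}\label{prop:W6}
If $d=3$ and $\eps=-1$, then $M$ induces a splendid Morita equivalence between
$A$ and $A'$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:d3} we have \eqref{eq:heart}, and $k\lra k$ implies
$\Omega^2k\lra\Omega^2k$. Lemmas~\ref{lem:Omega} and \ref{lem:match}(b) give
$S\lra S'$. The module $Y$ is uniserial with factors $S,T,S$. So
Lemma~\ref{lem:match}(b) applies first to $0\to S\to Y\to Y/S\to0$ and then to
$0\to T\to Y/S\to S\to0$, and yields $T\lra T'$. Now apply
Proposition~\ref{prop:glue}(b).
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:morita}}
\label{sec:proofs}

Factoring out a normal subgroup of odd order changes neither the principal
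block nor the fusion system, and by (P1) Scott modules inflate to Scott modules
with the same vertices. We use this without further comment.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Notation~\ref{nota:groups}, Lemma~\ref{lem:groups}(a) and
Propositions~\ref{prop:W34}, \ref{prop:W5} and~\ref{prop:W6}.

In (a) we may assume that $O(G)=1$. By Theorem~\ref{thm:ABG}, $G$ has a normal
subgroup $K$ of odd index in one of the six families. We have $G=C_G(P)K$, so
$\cF_P(G)=\cF_P(K)$. By Theorem~\ref{thm:AD}, the $(kG,kK)$-bimodule $B_0(kG)$
induces a Morita equivalence between the principal blocks. It is thus an
indecomposable summand of $kG\cong k[\Delta K\backslash(G\times K)]$. It has a
trivial quotient, so it is $\Sc(G\times K,\Delta P)$.

Let $G'$ be in the family of $K$. For a suitable fusion-preserving
identification, $\Sc(K\times G',\Delta P)$ induces a Morita equivalence: this
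is (b) for the infinite families, and otherwise $G'\cong K$. The tensor product
of the two bimodules induces a Morita equivalence between $B_0(kG)$ and
$B_0(kG')$. It is therefore indecomposable, and equals
$\Sc(G\times G',\Delta P)$ by Lemma~\ref{lem:comp}. The uniqueness of the
family follows from the first assertion of Theorem~\ref{thm:morita}, which we
now prove independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
The principal block has one simple module for \W1, two for \W2--\W4, and three
for \W5 and \W6. We compare Cartan numbers. Put $a:=2^n\geq4$.

A group $G$ of type \W2 has a single block, whose simple modules $k$ and $S$
are those of $\mathfrak S_3$. As $S^{C_3}=0$, we have
$P_k=k[C_3\backslash G]$. The multiplicity $c_{kS}$ of $S$ in it is the number
of regular $C_3$-orbits on $C_3\backslash G$. There are $2a^2$ cosets, two of
them fixed, so $c_{kS}=(2a^2-2)/3$.

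For the other types take $G=\mathsf G_d(q)$ and $U:=O(\mathbb B)$. The module
$k[U\backslash G]$ is projective and is filtered by $|R|$ copies of
$k[\mathbb B\backslash G]$. So it lies in the principal block, and it contains
$P_L$ exactly $\dim L^U$ times as a summand. Note that taking $U$-fixed points
is exact.

In types \W3, \W4 and \W6, the group $U$ has two orbits on
$\mathbb B\backslash G$, and $k[\mathbb B\backslash G]$ has two trivial
composition factors. So $L^U=0$ for the non-trivial simple modules $L$ of the
block, and $P_k=k[U\backslash G]$. Thus $c_{kS}=a^2$ for \W3 and $c_{kS}=2a$
for \W4. The off-diagonal Cartan numbers $(2a^2-2)/3$, $a^2$ and $2a$ have
different $2$-parts, which separates \W2, \W3 and \W4. For \W6, the row of the
Cartan matrix indexed by $k$ is divisible by $|R|=2a$, hence by $4$.

In type \W5, the group $U$ has three orbits on points and six on flags. So
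$\dim S^U=2$ and $T^U=0$. Together with \eqref{eq:rho} this gives
\[
[P_k]+2[P_S]=a^2\bigl(2[k]+2[S]+[T]\bigr),\qquad
[P_k]-[P_S]=2[k]-[S]+[T].
\]
Hence $c_{kS}=(2a^2-2)/3$ and $c_{kT}=(a^2+2)/3$, both congruent to $2$
modulo~$4$. As the Cartan matrix is symmetric, none of its rows is divisible
by $4$. This separates \W5 from \W6.
\end{proof}

\end{document}
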